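\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm, bottom=20mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norme}[1]{\left\Vert #1\right\Vert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

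\title[Exact orders of approximation for planes of $\R^4$]{The spectrum and the exact orders of approximation for planes of $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a plane of $\R^4$ which meets every rational plane $B$ trivially. In Schmidt's theory of approximation of subspaces, the exponent $\mu_4(A|2)_1$ compares the sine $\psi_1(A,B)$ of the smallest angle between $A$ and $B$ with the height $H(B)$. Joseph showed that its least value is $3$. We show that its set of values is $[3,+\infty]$, which settles the spectrum problem in dimension at most $4$. More precisely, for every non-increasing function $\Psi(t)=o(t^{-3})$ we construct planes $A$ for which $\psi_1(A,B)<\Psi(H(B))$ has infinitely many solutions, while $\psi_1(A,B)<\lambda\Psi(H(B))$ has finitely many for each $\lambda<1$. Within a fixed one-parameter family, these planes form a set of Hausdorff dimension $3/\beta$, where $\beta$ is the lower order of $1/\Psi$. The corresponding statements are proved over every number field.
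\end{abstract}

\maketitle

\section{Introduction}

In 1967, Schmidt \cite{schmidt67} asked how closely a subspace of $\R^n$ can be approached by \emph{rational} subspaces, that is, subspaces spanned by vectors of $\Q^n$. We first recall the setting, with the notation of \cite{joseph1}.

The \emph{height} $H(B)$ of a rational subspace $B$ is the covolume of the lattice $B\cap\Z^n$ in $B$. Let $d+e\le n$. The relative position of two subspaces $A$ and $B$ of dimensions $d$ and $e$ is described by $\min(d,e)$ canonical angles, whose sines are written $\psi_1(A,B)\le\psi_2(A,B)\le\cdots$. For $1\le j\le\min(d,e)$, the subspace $A$ is \emph{$(e,j)$-irrational} if $\dim(A\cap B)<j$ for each rational $B$ of dimension $e$. In this case $\mu_n(A|e)_j$ is the supremum of the numbers $\beta$ for which infinitely many such $B$ satisfy
\[\psi_j(A,B)\le H(B)^{-\beta}.\]
The \emph{spectrum} $\mathcal S_n(d|e)_j$ is the set of values of this exponent on the $(e,j)$-irrational subspaces of dimension $d$, and $\mathring\mu_n(d|e)_j$ is its infimum. Schmidt's problem is to compute this infimum. Joseph \cite{joseph2} and Guillot \cite{guillot1} consider the following stronger form.

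\begin{problem}\label{pb}
Determine the set $\mathcal S_n(d|e)_j$.
\end{problem}

The answer is known for the last angle, by a theorem of de Saxc\'e \cite{saxce} which we quote from \cite[Section 1.3.1]{guillot1}.

\begin{theorem}[de Saxc\'e, 2022]\label{th:saxce}
If $j=\min(d,e)$, then
\[\mathcal S_n(d|e)_j=\left[\frac n{j(n-\max(d,e))},+\infty\right].\]
\end{theorem}

For $n\le4$ this leaves only $(n,d,e,j)=(4,2,2,1)$. Here the infimum is given by the first main result of \cite{joseph1}.

\begin{theorem}[Joseph, 2021]\label{th:joseph}
The least element of $\mathcal S_4(2|2)_1$ is $3$.
\end{theorem}

Guillot \cite{guillot2} has since constructed subspaces with prescribed first-angle exponents, provided these are large enough, and Chebotarenko \cite{chebotarenko} has constructed planes of $\R^4$ which are singular for the first angle. We are not aware of an earlier example of a plane whose exponent lies strictly between $3$ and $4$. Our first result strengthens Theorem \ref{th:joseph} and completes the solution of Problem \ref{pb} for $n\le4$.

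\begin{theorem}\label{th:spectrum}
One has
\[\mathcal S_4(2|2)_1=[3,+\infty].\]
\end{theorem}

We will in fact prescribe the whole order of approximation, including the multiplicative constant, and we will do so over any number field, which is the original setting of \cite{schmidt67}.

Let $K\subset\CC$ be a number field, let $\F\in\{\R,\CC\}$ be its closure, and let $q=[\F:\R]$. Endow $\F^4$ with its standard Euclidean or Hermitian norm. For two planes $A$ and $B$ of $\F^4$, the numbers $\psi_1(A,B)\le\psi_2(A,B)$ are the singular values of the orthogonal projection $B\to A^\perp$. A plane is now called \emph{rational} if it is spanned by vectors of $K^4$. The height of $\Xi\in K^m\setminus\{0\}$ is
\[H(\Xi)=\mathrm N(\mathfrak a)^{-1}\prod_{\sigma\colon K\to\CC}\norme{\sigma\Xi},\]
where $\mathfrak a$ is the fractional ideal generated by the coordinates of $\Xi$. The height of a rational plane is that of its Pl\"ucker vector. Irrationality and exponents are defined as before. A reader interested only in $K=\Q$ may take $\F=\R$ and $q=1$ throughout.

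\begin{definition}
Let $\Psi\colon[1,+\infty)\to(0,+\infty)$. A plane $A$ of $\F^4$ has \emph{exact order} $\Psi$ if it is $(2,1)$-irrational and the inequality
\[\psi_1(A,B)<\lambda\,\Psi(H(B))\]
holds for infinitely many rational planes $B$ when $\lambda=1$, and for finitely many when $\lambda<1$.
\end{definition}

For real numbers approximated by fractions, Jarn\'ik \cite{jarnik} proved that every non-increasing function $\Psi(t)=o(t^{-2})$ is an exact order. The Hausdorff dimension of the corresponding set was found by Bugeaud \cite{bugeaud} and by Bugeaud and Moreira \cite{bm}; see \cite{bandi} for points of $\R^n$. Our main result is the analogue for the first angle between planes. Let $\Omega$ be the closed unit ball of $\F$.

\begin{theorem}\label{th:main}
For every number field $K\subset\CC$ there is an analytic family $(A_\xi)_{\xi\in\Omega}$ of distinct planes of $\F^4$ with the following property. Let $\Psi$ be any positive non-increasing function such that $\Psi(t)=o(t^{-3/q})$, and let
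\[\beta=\liminf_{t\to+\infty}\frac{-\log\Psi(t)}{\log t}\in[3/q,+\infty].\]
Then the set of $\xi\in\Omega$ such that $A_\xi$ has exact order $\Psi$ is non-empty, and its Hausdorff dimension is $3/\beta$.
\end{theorem}

The threshold $t^{-3/q}$ is optimal: by Lemma \ref{lem:dirichlet} below, no plane has exact order $\Psi$ if $t^{3/q}\Psi(t)\to+\infty$. The next corollary contains Theorem \ref{th:spectrum}, and it extends Theorem \ref{th:joseph} to all number fields.

\begin{corollary}\label{cor}
Over $K$, the set of values of $\mu_4(A|2)_1$ is $[3/q,+\infty]$. For each $\beta$ in this interval, the set of $\xi\in\Omega$ such that $A_\xi$ is $(2,1)$-irrational with exponent $\beta$ has Hausdorff dimension $3/\beta$. Moreover, there exist $\xi\in\Omega$ and $c>0$ such that $\psi_1(A_\xi,B)\ge cH(B)^{-3/q}$ for all rational planes $B$.
\end{corollary}

In Section \ref{sec:quat} we define the planes $A_\xi$, which for a suitable choice over $\Q$ belong to the same conic as those of \cite{joseph1}, and we reduce the problem to one about small values of quadratic polynomials. In Section \ref{sec:construction} we state two propositions and deduce Theorem \ref{th:main} from them. The first provides badly approximable parameters and is proved in Section \ref{sec:bad}. The second inserts one approximation of prescribed quality and is proved in Section \ref{sec:jump}. Section \ref{sec:comments} discusses the method and what it leaves open.

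\section{Planes attached to a quaternion algebra}\label{sec:quat}

\subsection{Heights}
Let $\OO$ be the ring of integers of $K$, and put $h=H^{1/q}$. There are finitely many rational planes of bounded height. An embedding $K\to\CC$ is called \emph{remote} if it is neither the inclusion nor its complex conjugate; there is none when $K=\Q$. By the definition of $H$ and the product formula, if $\Xi\in\OO^m\setminus\{0\}$ has remote conjugates of norm at most $N$, then
\begin{equation}\label{eq:liouville}
1\le h(\Xi)\ll_N\norme\Xi.
\end{equation}
Conversely, every $\Xi\in K^m\setminus\{0\}$ has a non-zero multiple $\Xi'\in\OO^m$ whose remote conjugates have norm at most $1$, and such that $\norme{\Xi'}\le C_Kh(\Xi)$. Indeed, for a large enough constant $C_K$, Minkowski's theorem gives a non-zero $x\in\mathfrak a^{-1}$ with $\abs x\le C_Kh(\Xi)/\norme\Xi$ and $\abs{\sigma x}\le1/\norme{\sigma\Xi}$ for all remote $\sigma$. Such a vector $\Xi'$ will be called \emph{reduced}.

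\subsection{The planes and their polynomials}
Fix a prime ideal $\mathfrak p\nmid2$ of $\OO$. Choose $a\in\OO$ which is not a square modulo $\mathfrak p$, with $a>0$ if $\F=\R$, and choose $b\in\mathfrak p\setminus\mathfrak p^2$. Let $D$ be the quaternion algebra over $K$ defined by $\mathbf i^2=a$, $\mathbf j^2=b$ and $\mathbf{ij}=-\mathbf{ji}$. It is a division algebra, since it is ramified at $\mathfrak p$. Since $a$ is a square in $\F$, we can fix an isomorphism $D\otimes_K\F\simeq\mathrm M_2(\F)$. The conjugation $X\mapsto\overline X$ becomes the adjugate, and the reduced norm becomes the determinant. Unless otherwise stated, implied constants depend only on these choices.

The basis $(1,\mathbf i,\mathbf j,\mathbf{ij})$ identifies $K^4$ with $D$ and $\F^4$ with $\mathrm M_2(\F)$; the norm is always the standard norm of $\F^4$. For $\xi\in\F$, put
\[v_\xi=\begin{pmatrix}\xi\\1\end{pmatrix}\qquad\text{and}\qquad A_\xi=\{X\in\mathrm M_2(\F):Xv_\xi=0\}.\]
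These are planes, and $A_\xi\cap A_\zeta=\{0\}$ for $\xi\ne\zeta$.

We identify a matrix $P=\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$ of trace zero with the polynomial
\[P(\xi)=\det(v_\xi,Pv_\xi)=z\xi^2-2x\xi-y.\]
Its discriminant is $-4\det P$. We put $\delta(P)=2\abs{\det P}^{1/2}$, so that for all $\xi$
\begin{equation}\label{eq:disc}
\delta(P)^2=\abs{P'(\xi)^2-2P''P(\xi)}.
\end{equation}
For $\xi\in\Omega$ one has $\norme P\asymp\abs{P(\xi)}+\abs{P'(\xi)}+\abs{P''}$, and the determinant of the linear map $P\mapsto(P(\xi),P'(\xi),P'')$ does not depend on $\xi$. By \eqref{eq:disc}, one has $\abs{P'(\zeta)}\le\delta(P)+\abs{2P''P(\zeta)}^{1/2}$. Taylor's formula then gives
\begin{equation}\label{eq:taylor}
\abs{P(\xi)}\ll\abs{P(\zeta)}+\delta(P)\abs{\xi-\zeta}+\norme P\abs{\xi-\zeta}^2.
\end{equation}
If $\delta(P)\ne0$, factoring $P$ over $\CC$ shows that
\begin{equation}\label{eq:roots}
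\min_{P(\alpha)=0}\abs{\xi-\alpha}\le2\abs{P(\xi)}/\delta(P).
\end{equation}

A polynomial is called \emph{integral} if it belongs to $\OO\mathbf i+\OO\mathbf j+\OO\mathbf{ij}$. Choose one reduced vector on each $K$-line of $K\mathbf i+K\mathbf j+K\mathbf{ij}$, and let $\PP$ be the set of these vectors. Inequality \eqref{eq:liouville} has three consequences.
\begin{itemize}
\item[(P1)] For $P\in\PP$ one has $1\ll\delta(P)\ll\norme P$. Indeed, $\det P\in\OO$ has bounded remote conjugates, and it is non-zero because $D$ is a division algebra.
\item[(P2)] The determinant of three elements of $\PP$ in the basis $(\mathbf i,\mathbf j,\mathbf{ij})$ is either zero or $\gg1$ in absolute value. Two distinct elements of $\PP$ are at distance $\gg1$.
\item[(P3)] A non-zero integral polynomial whose remote conjugates have norm at most $N$ is equal to $\kappa P$, with $P\in\PP$ and $\abs\kappa\gg_N1$.
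\end{itemize}

Consider the linear map $\omega$ defined on $\Lambda^2\F^4$ by $\omega(X\wedge Y)=\overline XY-\overline YX$. It is one half of the Klein map, used for Hamilton's quaternions in \cite{aew}. Its values have trace zero, and
\begin{equation}\label{eq:omega}
\omega(X\wedge Y)(\xi)=2\det(Xv_\xi,Yv_\xi).
\end{equation}
If $X,Y\in D$ span a rational plane $B$, then $\omega(X\wedge Y)\ne0$; otherwise $\overline XY\in K$, and so $Y\in KX$. Hence $\omega(X\wedge Y)$ is proportional to a unique $P\in\PP$. We say that $B$ \emph{lies above} $P$. For instance, the plane $B_P$ spanned by $1$ and $P$ lies above $P$, because $\omega(1\wedge P)=2P$.

\begin{lemma}\label{lem:geom}
There is a continuous function $\gamma\colon\Omega\to(0,+\infty)$ such that the following holds for all $P\in\PP$, all rational planes $B$ above $P$, and all $\xi\in\Omega$.
\begin{itemize}
\item[(a)] One has $\norme P\ll h(B)$, and there is $\nu_B\gg h(B)^{-1}$, independent of $\xi$, such that
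\[\psi_1(A_\xi,B)\,\psi_2(A_\xi,B)=\gamma(\xi)\,\nu_B\abs{P(\xi)}.\]
\item[(b)] One has $\psi_2(A_\xi,B)\gg\delta(P)/\norme P$.
\item[(c)] One has $h(B_P)\ll\norme P$ and $\psi_1(A_\xi,B_P)\ll\abs{P(\xi)}/\norme P$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $X\mapsto Xv_\xi$ is the orthogonal projection onto $A_\xi^\perp$ followed by an isomorphism $A_\xi^\perp\to\F^2$. By \eqref{eq:omega}, there is therefore a positive continuous function $\gamma$ such that, for any Pl\"ucker vector $W$ of $B$,
\begin{equation}\label{eq:product}
\psi_1(A_\xi,B)\,\psi_2(A_\xi,B)=\gamma(\xi)\abs{\omega(W)(\xi)}/\norme W.
\end{equation}
Take $W$ reduced. By (P3), $\omega(W)=\kappa P$ with $\abs\kappa\gg1$, and (a) follows with $\nu_B=\abs\kappa/\norme W$.

To prove (b), we may assume that $\psi_2=\psi_2(A_\xi,B)$ is small. Take $\norme W=1$ and put $Q=\omega(W)$. Projecting an orthonormal basis of $B$ onto $A_\xi$, we find a unit Pl\"ucker vector $W_\xi$ of $A_\xi$ with $\norme{W-W_\xi}\ll\psi_2$. By \eqref{eq:omega}, the polynomial $\omega(W_\xi)$ is non-zero and has a double root at $\xi$. Its norm is $\gg1$ by compactness. Thus $\norme Q\asymp1$ and $\abs{Q'(\xi)}\ll\psi_2$, while $\abs{Q(\xi)}\ll\psi_2^2$ by \eqref{eq:product}. Now \eqref{eq:disc} gives $\delta(P)/\norme P=\delta(Q)/\norme Q\ll\psi_2$.

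For (c), take $W=1\wedge P$ in \eqref{eq:product}. This vector has the same norm and the same height as $P$, and $\psi_2(A_\xi,B_P)\ge\mathrm{dist}(1,A_\xi)\gg1$.
\end{proof}

Since $\psi_2\le1$, part (a) shows that for $B$ above $P$,
\begin{equation}\label{eq:lower}
\psi_1(A_\xi,B)\gg\frac{\abs{P(\xi)}}{h(B)}\gg\frac{\abs{P(\xi)}\norme P^2}{h(B)^3}.
\end{equation}

\subsection{Two basic bounds}
The first bound goes back to Schmidt \cite{schmidt67}.

\begin{lemma}\label{lem:dirichlet}
If $A$ is any $(2,1)$-irrational plane of $\F^4$, then $\psi_1(A,B)\ll_Ah(B)^{-3}$ for infinitely many rational planes $B$.
\end{lemma}

\begin{proof}
Let $B$ be spanned by the first basis vector $e_1$ and a non-zero vector $Y\in\{0\}\times\OO^3$. One has $\psi_1(A,B)\psi_2(A,B)=\abs{L(Y)}/\norme Y$ for a linear form $L$ depending on $A$, and $\psi_2(A,B)\ge\mathrm{dist}(e_1,A)>0$. For large $X$, Minkowski's theorem gives such a $Y$ with remote conjugates of norm at most $1$, with $\norme Y\le X$ and $\abs{L(Y)}\ll_AX^{-2}$. Then $h(B)\ll\norme Y\le X$ and $0<\psi_1(A,B)\ll_AX^{-2}h(B)^{-1}$. Let $X$ tend to infinity.
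\end{proof}

\begin{lemma}\label{lem:upper}
Let $v\ge3$. The set of $\xi\in\Omega$ such that $\psi_1(A_\xi,B)\le h(B)^{-v}$ for infinitely many rational planes $B$ has Hausdorff dimension at most $3q/v$.
\end{lemma}

\begin{proof}
We may assume that $v>3$. Let $3q/v<s\le q$. For $t\ge2$ and $V\ge1$, the set of $(x,y,z)\in\F^3$ of norm $\ll t$ with $\abs{x^2+yz}\ll V$ has volume $\ll t^qV^q\log t$, because $z$ is confined to a ball of radius $\ll\min(t,V/\abs y)$. Placing small disjoint balls around the points of $\PP$, as (P2) allows, we get
\[\#\{P\in\PP:\norme P\ll t,\ \delta(P)\le\Delta\}\ll t^q(\Delta^2+t)^q\log t.\]
A dyadic summation over $1\ll\Delta\ll t$ gives $\sum_{\norme P\ll t}\delta(P)^{-s}\ll_st^{3q-s}\log t$.

If $\xi$ belongs to the set of the lemma, then by \eqref{eq:lower} there are infinitely many $t=2^k$ for which some $P\in\PP$ satisfies $\norme P\ll t$ and $\abs{P(\xi)}\ll t^{1-v}$. By \eqref{eq:roots}, $\xi$ is then at distance $\ll t^{1-v}/\delta(P)$ from a root of $P$. For a given $t$, the sum of the $s$-th powers of these radii is $\ll_st^{3q-vs}\log t$. This is summable over $t=2^k$, and the Hausdorff--Cantelli lemma concludes the proof.
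\end{proof}

\section{Construction of planes with a prescribed order}\label{sec:construction}

We use a strong form of bad approximability, which asks more of the polynomials whose roots are close together.

\begin{definition}
For $0<\theta\le1/2$ and $c>0$, let $\Bad(\theta,c)$ be the compact set of $\xi\in\Omega$ such that, for all $P\in\PP$,
\begin{equation}\label{eq:bad}
\abs{P(\xi)}\ge\frac c{\norme P^2}\left(\frac{\norme P}{\delta(P)}\right)^\theta.
\end{equation}
\end{definition}

By (P1) and \eqref{eq:lower}, there is a constant $C_0$, independent of $\theta$ and $c$, such that \eqref{eq:bad} for a given $P$ implies
\begin{equation}\label{eq:C0}
\psi_1(A_\xi,B)\ge\frac c{C_0\,h(B)^3}\qquad\text{for all $B$ above $P$.}
\end{equation}

A \emph{cube} is a closed interval if $\F=\R$, and a closed square if $\F=\CC$. Let $R\ge4$ be an even integer. An \emph{$R$-Cantor set} of a cube $I$ is obtained by dividing $I$ into $R^q$ equal cubes, keeping exactly half of them, and repeating this indefinitely in each cube that is kept. If $I$ has side $\ell$, the natural probability measure $m$ on this set satisfies, for all balls $U(x,r)$ of $\F$,
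\begin{equation}\label{eq:frostman}
m(U(x,r))\ll_R(r/\ell)^{s_R},\qquad\text{where } s_R=q-\frac{\log2}{\log R}.
\end{equation}
In what follows, $R_0$ is a constant which will be fixed in Lemma \ref{lem:descent}.

\begin{proposition}\label{prop:start}
For every even $R\ge R_0$ there is $c>0$ such that $\Bad(1/2,c)$ contains an $R$-Cantor set of a cube of side $1$ centred at $0$.
\end{proposition}

Fix $\Psi$ as in Theorem \ref{th:main}, and put
\[\phi(t)=\Psi(t^q),\qquad\chi(t)=t^3\phi(t),\qquad f_B(\xi)=\frac{\psi_1(A_\xi,B)}{\phi(h(B))}.\]
The function $\phi$ is non-increasing, $\chi$ tends to $0$, and each $f_B$ is continuous. By \eqref{eq:C0}, $f_B$ tends to $+\infty$ with $h(B)$, uniformly on each set $\Bad(\theta,c)$.

Call $T$ a \emph{record} if $\chi(t)\le2\chi(T)$ for all $t\ge T$. Given $T'$, any $T\ge T'$ such that $2\chi(T)\ge\sup_{t\ge T'}\chi(t)$ is a record. If moreover $\phi(T')\ge T'^{-v}$ with $v\ge3$, then $2\chi(T)\ge T'^{3-v}\ge T^{3-v}$. Hence there are arbitrarily large records, and for each $v>q\beta$ there are arbitrarily large records satisfying
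\begin{equation}\label{eq:record}
\phi(T)\ge\tfrac12T^{-v}.
\end{equation}

The next proposition is the main step.

\begin{proposition}\label{prop:jump}
Let $0<\theta\le1/4$, $c_0>0$, $0<\lambda<1$, and let $R\ge R_0$ be even. Let $T_0$ be such that $f_B\ge2$ on $\Bad(2\theta,c_0)$ whenever $h(B)>T_0$. There is $C>0$ such that, for every large enough record $T$, there is $c_1>0$ with the following property.

For every $\xi_0\in\Bad(2\theta,c_0)$ with $\abs{\xi_0}\le9/10$, the ball $U(\xi_0,CT^{-3})$ contains a cube of side at least $\phi(T)/C$, and this cube has an $R$-Cantor set contained in $\Bad(\theta,c_1)$ on which
\[\lambda<\inf_{h(B)>T_0}f_B<1.\]
\end{proposition}

Let us deduce the results of the introduction from these two propositions.

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:upper} shows that the dimension is at most $3/\beta$.

Fix an even $R\ge R_0$ and put $\theta_k=2^{-k-1}$. We construct non-empty compact sets $E_k\subset\Bad(\theta_k,c_k)$, decreasing compact neighbourhoods $V_k$ of $E_k$, and numbers $T_k$ such that $f_B\ge2$ on $\Bad(\theta_k,c_k)$ whenever $h(B)>T_k$.

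Proposition \ref{prop:start} gives $E_0$ and $c_0$, and we choose $T_0$ accordingly. We take $V_0\subset U(0,9/10)$ so close to $E_0$ that no $f_B$ with $h(B)\le T_0$ vanishes on $V_0$.

Assume that step $k$ is done. Apply Proposition \ref{prop:jump} to $\theta_{k+1}$, $c_k$, $T_k$ and $\lambda=1-2^{-k-1}$, with a large record $T$; call $c_{k+1}$ the resulting constant. Partition $\F$ into half-open cubes $J$ of side $T^{-3}$. For each $J$ which meets $E_k$, choose $\xi_0\in J\cap E_k$ and let $E_J$ be the Cantor set given by the proposition. Let $E_{k+1}$ be the union of the $E_J$. It lies in the interior of $V_k$ if $T$ is large. Choose $T_{k+1}>T_k+1$ as required. Then on $E_{k+1}$ one has
\begin{equation}\label{eq:window}
1-2^{-k-1}<\min_{T_k<h(B)\le T_{k+1}}f_B<1.
\end{equation}
This condition involves finitely many continuous functions, so it holds on a compact neighbourhood $V_{k+1}\subset V_k$ of $E_{k+1}$. The set $V=\bigcap V_k$ is non-empty. By \eqref{eq:window} and the choice of $V_0$, the plane $A_\xi$ has exact order $\Psi$ for every $\xi\in V$.

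It remains to bound the dimension from below when $\beta$ is finite. Let $0<s<3/\beta$. Choose $v>q\beta$ and $R$ such that $vs<3s_R$; in particular $s<s_R$. In the construction, use only records satisfying \eqref{eq:record}. Let $m_0$ and $m_J$ be the natural measures on $E_0$ and $E_J$, and put $m_{k+1}=\sum_Jm_k(J)\,m_J$. Thus $m_k$ is a probability measure on $E_k$, and $m_k(U(x,r))\ll_kr^{s_R}$ by \eqref{eq:frostman}.

Assume that $m_k(U(x,r))\le M_kr^s$ for all balls, with $M_k\ge1$; this holds for $k=0$. With $C'$ independent of $T$, one has
\[m_{k+1}(U(x,r))\le m_k\big(U(x,r+C'T^{-3})\big)\max_Jm_J(U(x,r)).\]
We bound the right-hand side as $T\to+\infty$, with $k$ fixed.
\begin{itemize}
\item If $r\ge T^{-1}$, it is at most $(1+o(1))M_kr^s$.
\item If $T^{-3}\le r\le T^{-1}$, it is $\ll_kr^{s_R}=o(r^s)$.
\item If $r\le T^{-3}$, it is $\ll_kT^{-3s_R}\min(1,rT^v)^{s_R}\le T^{vs-3s_R}r^s=o(r^s)$.
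\end{itemize}
So we can take $M_{k+1}=M_k+2^{-k}$ by choosing $T$ large enough. A weak limit point $m$ of $(m_k)$ is a probability measure on $V$ with $m(U(x,r))\le(M_0+2)r^s$ for all open balls. By the mass distribution principle, $V$ has dimension at least $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{th:spectrum}]
All exponents are at least $3/q$ by Lemma \ref{lem:dirichlet}. A plane of exact order $t^{-\beta}/\log(2t)$ has exponent $\beta$, and a plane of exact order $e^{-t}$ has exponent $+\infty$. Theorem \ref{th:main} therefore gives the spectrum and the lower bound for the dimension. The upper bound follows from Lemma \ref{lem:upper}. The last assertion follows from Proposition \ref{prop:start} and \eqref{eq:C0}.
\end{proof}

\section{Badly approximable parameters}\label{sec:bad}

The goal of this section is Lemma \ref{lem:descent}, a local form of Proposition \ref{prop:start} which can be started from a very small cube.

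Let $0<\theta\le1/2$ and $c>0$. Let $\eta\in(0,1]$ be a small constant, independent of $\theta$ and $c$, which is fixed in the proof of Lemma \ref{lem:count}. For $P\in\PP$, put
\[r(P)=\frac c{\norme P^{2-\theta}\delta(P)^{1+\theta}}\qquad\text{and}\qquad w(P)=\frac\eta{\norme P\delta(P)^2}.\]
By (P1), we may assume that $w(P)<1$ for all $P$. The \emph{shadow} of $P$ is the set of $\xi\in\Omega$ at which \eqref{eq:bad} fails, that is, at which $\abs{P(\xi)}<r(P)\delta(P)$. By \eqref{eq:roots}, it is covered by two sets of diameter at most $4r(P)$. The number $w(P)$ is the scale at which we will begin to steer away from this shadow. One has
\begin{equation}\label{eq:rw}
\frac{r(P)}{w(P)}=\frac c\eta\left(\frac{\delta(P)}{\norme P}\right)^{1-\theta}.
\end{equation}

Let $0<\epsilon\le1$. We say that $P$ is \emph{$\epsilon$-large} on a cube if $\abs{P(\xi)}\ge\epsilon\,r(P)\delta(P)$ throughout this cube. The counting argument below, a vanishing determinant followed by the pigeonhole principle, is adapted from the work of Badziahin, Pollington and Velani \cite{bpv,bv}.

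\begin{lemma}\label{lem:count}
Let $I\subset\Omega$ be a cube of side $\ell$ on which every $P\in\PP$ with $r(P)>\ell$ is $\epsilon$-large. Let $0<r\le\ell\le w$. The number $M$ of $P\in\PP$ whose shadow meets $I$, and which satisfy $r/2<r(P)\le r$ and $w\le w(P)<2w$, is
\[M\ll\left(\frac\ell{\epsilon r}\right)^{2q/3}.\]
\end{lemma}

\begin{proof}
We may assume that $M\ge2$. Choose one of these polynomials, and let $t$ be its norm and $\Delta$ its value of $\delta$. Since $\theta\le1/2$, the conditions on $r(P)$ and $w(P)$ imply that all $M$ polynomials satisfy $\norme P\asymp t$ and $\delta(P)\asymp\Delta$. One has $\ell t\Delta^2\le\eta$, hence $\ell t\ll\Delta$ by (P1). Fix $\xi\in I$. By \eqref{eq:taylor} and \eqref{eq:disc}, the $M$ polynomials satisfy
\begin{equation}\label{eq:box}
\abs{P(\xi)}\ll\ell\Delta,\qquad\abs{P'(\xi)}\ll\Delta,\qquad\norme P\ll t,
\end{equation}
with constants independent of $\eta$. The determinant of any three of them is therefore $\ll\ell\Delta^2t\le\eta$. We fix $\eta$ so small that, by (P2), this determinant must vanish.

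The $M$ polynomials thus lie in a real vector space of dimension at most $2q$, and \eqref{eq:box} defines a ball for a norm on this space. Put $\kappa=M^{-1/(2q)}$. Comparing volumes, we find two of them whose difference $Q\ne0$ satisfies
\[\abs{Q(\xi)}\ll\kappa\ell\Delta,\qquad\abs{Q'(\xi)}\ll\kappa\Delta,\qquad\norme Q\ll\kappa t.\]
By (P3), these bounds remain true when $Q$ is replaced by the element of $\PP$ proportional to it. By \eqref{eq:disc}, $\delta(Q)\ll\kappa\Delta$. It follows that
\[r(Q)\gg\kappa^{-3}r\qquad\text{and}\qquad r(Q)\delta(Q)\gg\kappa^{-2}r\Delta.\]
If $r(Q)\le\ell$, then $\kappa^{-3}\ll\ell/r$. Otherwise $Q$ is $\epsilon$-large on $I$, so $\kappa\ell\Delta\gg\epsilon\kappa^{-2}r\Delta$. In both cases $\kappa^{-3}\ll\ell/(\epsilon r)$, which is the required bound.
\end{proof}

We select cubes by means of a potential, as in the potential game of Fishman, Simmons and Urba\'nski \cite{fsu}. Put $p=5q/6$, so that $2q/3<p<q$. Given a set $\mathcal E\subset\PP$ of exceptions and a cube $I$ of side $\ell$, let
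\[\Phi(I)=\sum_P\left(\frac{r(P)}\ell\right)^p,\]
where the sum is over the $P\in\PP\setminus\mathcal E$ with $w(P)\ge\ell$ whose shadow meets $I$.

\begin{lemma}\label{lem:descent}
There is a constant $R_0\ge4$ with the following property. Let $R\ge R_0$ be even, let $0<\epsilon\le1$, and let $c$ be small enough in terms of $R$ and $\epsilon$. Let $I_0\subset\Omega$ be a cube on which every element of $\mathcal E$ is $\epsilon$-large, and such that $\Phi(I_0)\le R^{-p}$. Then $I_0$ has an $R$-Cantor set which avoids the shadows of all $P\in\PP\setminus\mathcal E$.
\end{lemma}

\begin{proof}
By \eqref{eq:rw} one has $r(P)\ll c\,w(P)$, so we may assume that $w(P)\ge R\,r(P)$ for all $P$. Let $I\subset I_0$ be a cube of side $\ell$ with $\Phi(I)\le R^{-p}$, and put $\ell'=\ell/R$. Then
\begin{equation}\label{eq:cleared}
\text{$I$ meets the shadow of no $P\in\PP\setminus\mathcal E$ with $r(P)>\ell'$,}
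\end{equation}
since such a $P$ would contribute more than $R^{-p}$ to $\Phi(I)$. In particular, Lemma \ref{lem:count} applies to each of the $R^q$ subcubes $I'$ of side $\ell'$. Write $\Phi(I')=\Phi_1(I')+\Phi_2(I')$, where $\Phi_1$ collects the terms with $w(P)\ge\ell$, and $\Phi_2$ those with $\ell'\le w(P)<\ell$.

By \eqref{eq:cleared}, each shadow counted in $\Phi(I)$ meets $O(1)$ subcubes. Hence $\sum_{I'}\Phi_1(I')\ll R^p\Phi(I)\le1$, and at least half of the subcubes satisfy $\Phi_1(I')\ll R^{-q}$. Since $p<q$, we can fix $R_0$ so that this implies $\Phi_1(I')\le R^{-p}/2$.

The terms of $\Phi_2(I')$ satisfy $r(P)\le\ell'$ and $r(P)\ll cR\ell'$, and $w(P)$ lies in one of $O(\log R)$ dyadic ranges. By Lemma \ref{lem:count},
\[\Phi_2(I')\ll\log R\sum_{2^{-j}\ll cR}(2^j/\epsilon)^{2q/3}\,2^{-jp}\ll\epsilon^{-2q/3}(cR)^{q/6}\log R.\]
This is at most $R^{-p}/2$ when $c$ is small.

Thus at least half of the subcubes satisfy $\Phi(I')\le R^{-p}$, and we obtain an $R$-Cantor set by iteration. It avoids the required shadows by \eqref{eq:cleared}.
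\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start}]
Apply Lemma \ref{lem:descent} with $\theta=1/2$, $\epsilon=1$ and $\mathcal E=\emptyset$. A cube $I_0$ of side $1$ has $\Phi(I_0)=0$, because $w(P)<1$ for all $P$.
\end{proof}

\section{Inserting one approximation}\label{sec:jump}

To prove Proposition \ref{prop:jump}, we will move $\xi_0$ very close to a root of one polynomial. We first need a root at which no other polynomial of comparable size is small.

\begin{lemma}\label{lem:isolated}
Let $c'>0$ and $N\ge1$. There exist $C_1$ depending only on $c'$, and $\tau,X_0>0$ depending only on $c'$ and $N$, with the following property. Let $\abs{\xi_0}\le9/10$ be such that $\abs{Q(\xi_0)}\norme Q^2\ge c'$ for all $Q\in\PP$. For every $X\ge X_0$ there are $P\in\PP$ and a root $\alpha\in\F$ of $P$ such that
\[\norme P\le C_1X,\qquad\delta(P)\ge X/C_1,\qquad\abs{\alpha-\xi_0}\le2X^{-3},\]
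and such that $\abs{Q(\alpha)}\ge\tau X^{-2}$ for all $Q\in\PP\setminus\{P\}$ with $\norme Q\le NX$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $c'$. We construct two candidates and show that one of them is suitable. Put
\[\iota(Q)=\big(X^2Q(\xi_0),\,X^{-1}Q'(\xi_0),\,X^{-1}Q''\big)\in\F^3.\]
As $Q$ ranges over the integral polynomials, the points $(\iota(Q),(\sigma Q)_\sigma)$, with one $\sigma$ for each remote place, form a lattice in a real space of dimension $3[K:\Q]$. Its covolume does not depend on $X$ or $\xi_0$. One has $\abs{Q(\xi_0)}\norme Q^2\ll\norme{\iota(Q)}^3$, so by (P3) its first minimum is $\gg1$. By Minkowski's second theorem, its covering radius is at most some $\rho$ depending only on $c'$.

We can therefore find integral polynomials $P_+$, $P_-$ and $P_0$, with remote conjugates of norm at most $\rho$, whose images under $\iota$ are within $\rho$ of
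\[(10\rho,10\rho,0),\qquad(-10\rho,10\rho,0),\qquad(0,0,10\rho)\]
respectively. They are linearly independent. If $\iota(P_\pm)=(x,y,z)$, then $\abs{x/y\mp1}\le2/9$ and
\[X^2P_\pm(\xi_0+X^{-3}u)=x+yu+\tfrac12X^{-3}zu^2.\]
For large $X$, the polynomial $P_\pm$ thus has a root $\alpha_\pm\in\F$ such that
\begin{equation}\label{eq:alphas}
\abs{\alpha_\pm-\xi_0}\le2X^{-3}\qquad\text{and}\qquad\abs{\alpha_+-\alpha_-}\ge X^{-3}.
\end{equation}
Moreover, $\norme{P_\pm}\asymp\delta(P_\pm)\asymp X$. Write $P_\pm=\kappa_\pm\widetilde P_\pm$ with $\widetilde P_\pm\in\PP$. Then $\abs{\kappa_\pm}\gg1$ by (P3), and $c'\abs{\kappa_\pm}^3\le\abs{P_\pm(\xi_0)}\norme{P_\pm}^2\ll1$. So both pairs $(\widetilde P_\pm,\alpha_\pm)$ satisfy the first three inequalities of the lemma.

Let $\tau\le1$, and assume that the last condition fails for both pairs. Then there are $Q_\pm\in\PP$, not proportional to $P_\pm$, with $\norme{Q_\pm}\le NX$ and $\abs{Q_\pm(\alpha_\pm)}<\tau X^{-2}$. In particular $\norme{\iota(Q_\pm)}\ll_N1$. The determinant of any three of $P_+,P_-,P_0,Q_+,Q_-$ is thus an element of $\OO$ all of whose conjugates are $\ll_N1$. By Cramer's rule, the coordinates of $Q_\pm$ in the basis $(P_+,P_-,P_0)$ belong to a finite subset of $K$ which depends only on $c'$ and $N$.

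Two planes of $K^3$ have a non-zero vector in common. Hence there are $x_\pm,y_\pm$, in a finite subset of $\OO$ depending only on $c'$ and $N$, such that
\[Z=x_+P_++y_+Q_+=x_-P_-+y_-Q_-\ne0.\]
One has $\norme Z\ll_NX$ and $\abs{Z(\alpha_\pm)}\ll_N\tau X^{-2}$. The interpolation formula
\[Z(\xi_0)=Z(\alpha_+)\frac{\xi_0-\alpha_-}{\alpha_+-\alpha_-}+Z(\alpha_-)\frac{\xi_0-\alpha_+}{\alpha_--\alpha_+}+\frac{Z''}2(\xi_0-\alpha_+)(\xi_0-\alpha_-)\]
and \eqref{eq:alphas} give $\abs{Z(\xi_0)}\norme Z^2\ll_N\tau+X^{-3}$. But (P3) and the hypothesis on $\xi_0$ give $\abs{Z(\xi_0)}\norme Z^2\gg_N1$. This is a contradiction when $\tau$ is small and $X$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
The proof uses a parameter $N$, chosen in Step 2 independently of $T$ and $\xi_0$. The implied constants may depend on $\theta$, $c_0$ and $\lambda$, but not on $N$, $T$ or $\xi_0$. The symbol $o(\cdot)$ refers to $T\to+\infty$ with $N$ fixed, uniformly in $\xi_0$.

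By (P1), the points of $\Bad(2\theta,c_0)$ satisfy the inequality required in Lemma \ref{lem:isolated} for some $c'$ depending only on $c_0$. Apply this lemma with $X=\kappa_0T$. By Lemma \ref{lem:geom}(c), we can fix the constant $\kappa_0>0$ so that $h(B_P)\le T$. We obtain $P$, $\alpha$ and $\tau$, with
\[\norme P\asymp\delta(P)\asymp T\qquad\text{and}\qquad\abs{\alpha-\xi_0}\ll T^{-3}.\]
We use the notation of Section \ref{sec:bad} with the given $\theta$, with $\mathcal E=\{P\}$, and with
\[c=2C_0\chi(T)=o(1).\]
Note that $r(P)\asymp cT^{-3}\asymp\phi(T)$.

\medskip\noindent\emph{Step 1: the planes above $P$.}
Let $B$ lie above $P$, and let $\abs{\xi-\alpha}\le T^{-3}$. By Lemma \ref{lem:geom}, one has $h(B)\gg T$ and $\psi_2(A_\xi,B)\gg1$. The function $\xi\mapsto\psi_2(A_\xi,B)$ is Lipschitz, uniformly in $B$, and $\abs{P(\xi)}=(1+o(1))\,\delta(P)\abs{\xi-\alpha}$. Lemma \ref{lem:geom}(a) therefore gives, uniformly in $B$ and $\xi$,
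\[f_B(\xi)=(1+o(1))\frac{\abs{\xi-\alpha}}{g_B},\qquad\text{where }g_B=\frac{\phi(h(B))\,\psi_2(A_\alpha,B)}{\gamma(\alpha)\,\nu_B\,\delta(P)}\ll\frac{\chi(h(B))}{T\,h(B)^2}.\]
Let $g$ be the supremum of the $g_B$; then $g=o(T^{-3})$. By Lemma \ref{lem:geom}(c), and since $\phi$ is non-increasing,
\[g\ge g_{B_P}\gg\phi(h(B_P))\ge\phi(T).\]

Fix $\lambda<\lambda'<\lambda''<1$. On the set where $\lambda'g\le\abs{\xi-\alpha}\le\lambda''g$, one has $\abs{P(\xi)}/\delta(P)\gg\phi(T)$. Hence there is $\epsilon\in(0,1]$, depending only on $\theta$, $c_0$ and $\lambda$, such that this set contains a cube $I$ of side
\[\ell=\epsilon cT^{-3}\asymp\phi(T)\]
on which $P$ is $\epsilon$-large. All points of $I$ are at distance $\ll T^{-3}$ from $\xi_0$. For large $T$ one has $I\subset\Omega$, all planes above $P$ satisfy $h(B)>T_0$, and
\begin{equation}\label{eq:aboveP}
\lambda<\inf_{B\text{ above }P}f_B(\xi)<1\qquad\text{for }\xi\in I.
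\end{equation}
Since $g=o(T^{-3})$, the last assertion of Lemma \ref{lem:isolated} also gives, for large $T$,
\begin{equation}\label{eq:clean}
\abs{Q(\xi)}\ge\tfrac12\tau X^{-2}\qquad\text{for }\xi\in I,\ Q\in\PP\setminus\{P\},\ \norme Q\le NX.
\end{equation}

\medskip\noindent\emph{Step 2: the potential of $I$.}
Let $Q\in\PP\setminus\{P\}$ be a polynomial whose shadow meets $I$. Put
\[u=\frac{\norme Q}{\delta(Q)}\gg1\qquad\text{and}\qquad L=\frac{cT^{-3}}{r(Q)}=\frac{\norme Q^3}{T^3u^{1+\theta}}=\frac{u^{2-\theta}\delta(Q)^3}{T^3}.\]
We claim that
\begin{equation}\label{eq:uL}
1\ll u^\theta\ll L.
\end{equation}
If $u\ge T^3$, then $L\gg u^{1-\theta}\ge u^\theta$ by (P1). Assume that $u\le T^3$. We bound $\abs{Q(\xi_0)}$ from below using $\xi_0\in\Bad(2\theta,c_0)$, and from above using \eqref{eq:taylor} at a point of $I$ in the shadow of $Q$. After division by $\delta(Q)T^{-3}$, this gives
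\[\frac{c_0u^\theta}L\ll\frac cL+1+uT^{-3}\le\frac cL+2.\]
Since $c=o(1)$, the claim follows. This is where the exponent $2\theta$ is used.

Let $L_1\ge1/\epsilon$. By \eqref{eq:uL} and the relation $\norme Q^3=T^3Lu^{1+\theta}$, if $N$ is large enough in terms of $L_1$, then $L<L_1$ implies $\norme Q\le NX$. At a point $\zeta\in I$ of the shadow of $Q$, one would then have
\[\abs{Q(\zeta)}<r(Q)\delta(Q)=\frac{c\,\delta(Q)}{T^3L}\ll cNT^{-2}=o(X^{-2}),\]
which contradicts \eqref{eq:clean} for large $T$. Hence $L\ge L_1$, and $r(Q)=\ell/(\epsilon L)\le\ell$. As $P$ is $\epsilon$-large on $I$, Lemma \ref{lem:count} applies to $I$.

Consider those $Q$ for which $2^j\le\ell/r(Q)<2^{j+1}$. For them $L\asymp2^j$, so by \eqref{eq:rw} and \eqref{eq:uL} the number $w(Q)$ lies in one of $O(j+1)$ dyadic ranges. Lemma \ref{lem:count} gives
\[\Phi(I)\ll\sum_{2^{j+1}>\epsilon L_1}(j+1)\,2^{2qj/3}\,2^{-pj}=\sum_{2^{j+1}>\epsilon L_1}(j+1)\,2^{-qj/6},\]
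with a constant independent of $L_1$ and $N$. We now fix $L_1$ so that this bound implies $\Phi(I)\le R^{-p}$. We then fix $N$ as above, and also so large that every rational plane with $h(B)\le T$ lies above a polynomial of norm at most $NX$.

For large $T$, Lemma \ref{lem:descent} provides an $R$-Cantor set $E$ of $I$ which avoids the shadows of all $Q\ne P$. Since $P$ is $\epsilon$-large on $I$, one has $E\subset\Bad(\theta,c_1)$ with $c_1=\epsilon c$.

\medskip\noindent\emph{Step 3: the other planes.}
Let $\xi\in E$, and let $B$ lie above some $Q\ne P$, with $h(B)>T_0$. In view of \eqref{eq:aboveP}, it remains to show that $f_B(\xi)\ge1$.

If $h(B)\ge T$, then \eqref{eq:C0} and the fact that $T$ is a record give
\[f_B(\xi)\ge\frac c{C_0\,\chi(h(B))}=\frac{2\chi(T)}{\chi(h(B))}\ge1.\]

Assume that $h(B)\le T$, so that $\norme Q\le NX$. Since $\abs{\xi-\xi_0}\ll T^{-3}$, one has
\[\abs{Q(\xi)}\norme Q^2\ge c'-O\big(\norme Q^3T^{-3}\big).\]
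We use this bound when $\norme Q/T$ is below a small constant, and \eqref{eq:clean} otherwise. In both cases $\abs{Q(\xi)}\norme Q^2\ge c''$, where $c''>0$ is independent of $T$ and $\xi_0$. By \eqref{eq:lower}, and since $\chi$ tends to $0$, there is $T_1$, independent of $T$ and $\xi_0$, such that $f_B(\xi)\ge1$ when $h(B)>T_1$.

Finally, there are finitely many planes with $T_0<h(B)\le T_1$. They satisfy $f_B(\xi_0)\ge2$ by hypothesis, so $f_B(\xi)\ge1$ for large $T$ by uniform continuity.
\end{proof}

\section{Remarks on the construction}\label{sec:comments}

The planes used in \cite{joseph1} are totally isotropic for $x_3^2+x_4^2-7x_1^2-7x_2^2$, which is the norm form of the quaternion algebra $(-1,7)$ over $\Q$. The idea of working on a conic of planes without rational points is therefore Joseph's. He obtains a badly approximable parameter from a theorem of Beresnevich \cite{beresnevich}. The new ingredients here are the stronger condition \eqref{eq:bad}, the local Lemma \ref{lem:descent} and the isolated root of Lemma \ref{lem:isolated}. Together they allow the construction to resume after each inserted approximation, however slowly $t^{3/q}\Psi(t)$ tends to $0$.

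Let $K=\Q$. All the planes $A_\xi$ are badly approximable for the two other exponents defined in the introduction. Indeed, (P1) and Lemma \ref{lem:geom} give $\psi_2(A_\xi,B)\gg H(B)^{-1}$ for all rational planes $B$. For a non-zero $X\in\Z^4$, one has $1\le\abs{\det X}\ll\norme X\,\mathrm{dist}(X,A_\xi)$, because the determinant vanishes on $A_\xi$. With Theorem \ref{th:saxce}, it follows that for every $\beta\in[3,+\infty]$ there is a plane $A$ of $\R^4$ such that
\[\mu_4(A|1)_1=2,\qquad\mu_4(A|2)_2=1,\qquad\mu_4(A|2)_1=\beta.\]
So the first-angle exponent runs through its entire spectrum while the other two keep their least values.

Two questions are left open. First, the Hausdorff dimension in Theorem \ref{th:main} is computed within the family $(A_\xi)$, so it is only a lower bound in the whole Grassmannian. In particular, we do not know whether every plane of $\R^4$ with exponent $3$ comes from a quaternion algebra. Secondly, our argument gives no new value of $\mathring\mu_n(d|e)_j$ for $n\ge5$, and it does not determine $\mathring\mu_5(3|2)_1$.

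\end{document}
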